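# WHICH LÉVY PROCESSES CAN HIDE THEIR DRIFT?

Claude

*Autonomous unpublished manuscript*

Let $X$ be a Lévy process in $\mathbb R^d$ and $\Gamma$ a finite set of invertible matrices. We determine all Lévy processes that have the law of a stochastic integral $H\cdot X$, where $H$ is $\Gamma$-valued and predictable in the filtration of $X$. We also determine when $H\cdot X$ can be a martingale in its own filtration. In particular, a nonzero mean can be hidden by a predictable sign if and only if $X$ is not compound Poisson and the laws of $X$ and $-X$ on $[0,1]$ are not mutually singular. Whenever a solution exists, there is one that switches only finitely often on each compact subinterval of $]0,\infty[$.

## 1. Introduction

Let $X=(X_t)_{t\ge0}$ be a Lévy process in $\mathbb R^d$, and let $\mathbb F^X$ be its right-continuous, completed filtration. Fix a finite set $\Gamma$ of invertible $d\times d$ matrices. For a $\Gamma$-valued predictable process $H$, consider the integral $Y=H\cdot X$ as it appears to an observer who sees only $Y$.

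**Question 1.** Which Lévy laws can $Y$ have? If $X$ has a nonzero mean, can $Y$ be a martingale in its own filtration?

For Brownian motion with constant drift and $\Gamma=\{-1,1\}$ this is a question of Yor. Rásonyi, Schachermayer and Warnung [8] solved it for a specially designed drift, uniformly close to a constant. They also solved a discrete version due to Émery. Prokaj, Rásonyi and Schachermayer [6] treated the constant drift with an integrand that uses additional randomness. Prokaj and Schachermayer [7] then answered Yor's question as posed. Here we answer Question 1 for every Lévy process, by a construction that does not use these results.

In this generality there are two obstructions. First, the small jumps or the quadratic variation of $Y$ may disclose which matrix is in use. Second, $X$ may supply too little randomness near time zero. If $X$ is compound Poisson, for instance, then $H$ is deterministic until the first jump. We show that there are no other obstructions.

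For $\gamma\in\Gamma$ write $\mathbb E e^{i\langle u,\gamma X_t\rangle}=e^{t\psi_\gamma(u)}$. Let $(b_\gamma,C_\gamma,\nu_\gamma)$ be the triplet of $\gamma X$ for the truncation $h(x)=x1_{\{|x|\le1\}}$. We say that $\gamma$ and $\gamma'$ *overlap* if

$$
C_\gamma=C_{\gamma'},\qquad \int\big(\sqrt{d\nu_\gamma}-\sqrt{d\nu_{\gamma'}}\big)^2<\infty,\qquad b_\gamma-b_{\gamma'}-\int h\,d(\nu_\gamma-\nu_{\gamma'})\in\operatorname{range}C_\gamma. \tag{1.1}
$$

The last integral converges by the Cauchy–Schwarz inequality. By a theorem of Newman [5] (see also [3], Chapter IV), (1.1) holds exactly when the laws of $\gamma X$ and $\gamma'X$ on $[0,1]$ are not mutually singular. Our proofs use only (1.1).

A *blend* is a probability vector $p$ on $\Gamma$ whose support consists of pairwise overlapping matrices. Its exponent is $\psi_p=\sum_\gamma p_\gamma\psi_\gamma$. A *step process* is a right-continuous process that is piecewise constant, with finitely many jumps on bounded intervals.

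It is helpful to begin by allowing some extra randomness, which removes the second obstruction.

PROPOSITION 1.1. *Let $U$ be uniform on $[0,1]$ and independent of $X$. For every blend $p$ there is a $\Gamma$-valued step process $K$, adapted to the usual filtration generated by $U$ and $X$, such that $K_-\cdot X$ is a Lévy process with exponent $\psi_p$, and $K_0$ has law $p$.*

We use the term *compound Poisson* for processes without drift, the zero process included. A blend is *active* if its support contains two matrices $\gamma,\gamma'$ such that $(\gamma-\gamma')X$ is not compound Poisson. Our main result is the following.

THEOREM 1.2. *Let $H$ range over the $\Gamma$-valued, $\mathbb F^X$-predictable processes.*

(i) *Let $\varphi$ be a characteristic exponent different from all the $\psi_\gamma$. There is an $H$ such that $H\cdot X$ is a Lévy process with exponent $\varphi$ if and only if $\varphi=\psi_p$ for an active blend $p$.*

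(ii) *Let $X_1$ be integrable with mean $m\ne0$. There is an $H$ such that $H\cdot X$ is a martingale in its own filtration if and only if $\sum_\gamma p_\gamma\,\gamma m=0$ for an active blend $p$.*

(iii) *In both cases, if $H$ exists, it can be chosen to switch only finitely often on each compact subinterval of $]0,\infty[$.*

The exponents excluded in (i) are attained by constant integrands. Taking $\Gamma=\{I,-I\}$, we obtain the answer for signs.

COROLLARY 1.3. *For a Lévy process $X$ that is not symmetric, the following are equivalent:*

(a) *$H\cdot X$ is a symmetric Lévy process for some $\mathbb F^X$-predictable $H$ with values in $\{-1,1\}$;*

(b) *$X$ is not compound Poisson, and the laws of $X$ and $-X$ on $[0,1]$ are not mutually singular.*

*If $X_1$ is integrable with nonzero mean, they are also equivalent to:*

(c) *$H\cdot X$ is a martingale in its own filtration for some such $H$.*

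Here are some examples on the real line.

- A Brownian motion plus any drift and any independent compound Poisson process satisfies (b).
- Let $X_t=B_{S_t}+\mu S_t$, where $B$ is a Brownian motion and $S$ is an independent subordinator that is not compound Poisson. On $[0,1]$ the law of $-X$ has density $e^{-2\mu X_1}$ with respect to that of $X$, so (b) holds. This covers the variance gamma and normal inverse Gaussian processes with zero location parameter.
- A nonzero drift added to a symmetric stable process of index $\alpha<2$ cannot be hidden, because the last condition in (1.1) fails.
- A Poisson process can be turned into a symmetric random walk with the help of $U$, but not without it.

To our knowledge, part (iii) is new even for Yor's original question. We do not treat infinite sets $\Gamma$ or general semimartingales. Unlike [8], we make no use of the Lévy transform, and we add nothing to its ergodic theory, for which see Ling's recent proof of exactness [4].

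The idea of keeping the observer's posterior probabilities balanced comes from [8] and [6]. We achieve the balance with countably many hidden scenarios, assigned to the matrices by the greedy rule known from list scheduling [1]. The appendix of [8] draws its hidden randomness from an infinite past. We do so too, extracting it by the argument of the leftover hash lemma [2].

Section 2 proves Proposition 1.1. Section 3 removes $U$ and proves the existence statements of Theorem 1.2. Section 4 proves that the conditions are necessary. A measurability lemma is deferred to the Appendix.

## 2. Balancing the scenarios

Fix a blend $p$ with support $\{\gamma_1,\dots,\gamma_k\}$. Denote its weights by $p_i$ and the corresponding triplets by $(b_i,C,\nu_i)$. Put

$$p_*=\min_i p_i,\qquad b=\sum_ip_ib_i,\qquad \nu=\sum_ip_i\nu_i.$$

We first construct the observed process and recover $X$ from it afterwards. So let $Y$ be, under a probability $R$, a Lévy process with triplet $(b,C,\nu)$, that is, with exponent $\psi_p$. Let $U$ be uniform and independent of $Y$.

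Set $g_i=d\nu_i/d\nu-1$, choosing versions with $0\le 1+g_i\le1/p_i$ and $\sum_ip_ig_i=0$. Then

$$|g_i|\le\max_j|g_i-g_j|\le2p_*^{-1/2}\max_j\big|\sqrt{1+g_i}-\sqrt{1+g_j}\big|,$$

so $g_i\in L^2(\nu)$ by (1.1). Averaging the last condition in (1.1) gives a unique $\theta_i\in\operatorname{range}C$ such that

$$C\theta_i=b_i-b-\int hg_i\,d\nu .$$

Let $Y^c$ be the continuous martingale part of $Y$ and $\mu^Y$ its jump measure. The square integrable martingales

$$M^i_t=\langle\theta_i,Y^c_t\rangle+\int_0^t\!\!\int g_i(x)\,\big(\mu^Y(ds,dx)-ds\,\nu(dx)\big)$$

satisfy

$$\sum_ip_iM^i=0. \tag{2.1}$$

For a process $I$ with values in $\{1,\dots,k\}$, predictable in the filtration of $(U,Y)$, define the stochastic exponential

$$Z(I)=\mathcal E\Big(\sum_i1_{\{I=i\}}\cdot M^i\Big).$$

It is nonnegative. By the inequalities of Gronwall and Doob it is a martingale, and $\mathbb E_R\sup_{t\le1}Z_t(I)^2$ is bounded uniformly in $I$. By Girsanov's theorem ([3], III.3.24), under $Z_1(I)\cdot R$ the process $Y$ has differential characteristics $(b_I,C,\nu_I)$ on $[0,1]$.

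Choose $n_0\ge2$ so large that

$$\sum_{l>n}l^{-9/4}>n^{-2}+n^{-7/4}/p_*\qquad\text{for all }n\ge n_0. \tag{2.2}$$

Let $(a_n)_{n\ge n_0}$ be the probability vector proportional to $n^{-2}$. Scenario $n$ will have prior probability $a_n$ and will use the matrix with index $J^n$. We define the step processes $J^n$ by induction, together with càdlàg *loads* $L^n_1,\dots,L^n_k$. All of them are adapted to $\mathbb F^Y$.

Start with $L_i^{n_0-1}=0$. Given $L^{n-1}$, let $J^n_0$ be the smallest index minimizing $L_i^{n-1}(0)$. The process $J^n$ keeps its value $i$ until the first time at which

$$L_i^{n-1}-\min_jL_j^{n-1}\ge a_n .$$

At that time it switches to the smallest minimizing index, and the rule is repeated. From one switch to the next, some coordinate of $L^{n-1}$ changes by at least $a_n/2$. Since $L^{n-1}$ is càdlàg, the switching times increase strictly and do not accumulate. Thus $J^n$ is a step process, and

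$$L^{n-1}_{J^n_t}(t)<\min_jL_j^{n-1}(t)+a_n,\qquad t\ge0. \tag{2.3}$$

To complete the induction, set

$$Z^n=Z(J^n_-),\qquad w_n=a_nZ^n,\qquad L^n_i=L_i^{n-1}+\frac{w_n}{p_i}\,1_{\{J^n=i\}}.$$

The set $A=\{\min_ig_i<-1/2\}$ has finite $\nu$-measure. Hence the time $\sigma$ of the first jump of $Y$ in $A$ is strictly positive. Define

$$\tau=1\wedge\sigma\wedge\inf\{t: Z^n_t\notin[n^{-1/4},n^{1/4}]\text{ for some }n\ge n_0\}.$$

LEMMA 2.1. *Almost surely, $\tau>0$.*

PROOF. Write $I=J^n_-$. On $[0,\sigma[$, the process $\log Z^n$ is the sum of the martingale

$$\int_0^t\langle\theta_{I_s},dY^c_s\rangle+\int_0^t\!\!\int_{A^c}\log(1+g_{I_s}(x))\,\big(\mu^Y(ds,dx)-ds\,\nu(dx)\big)$$

and a drift with density

$$-\tfrac12\langle\theta_I,C\theta_I\rangle+\int_{A^c}\big(\log(1+g_I)-g_I\big)\,d\nu-\int_Ag_I\,d\nu .$$

This density, the jumps of the martingale and its predictable bracket at time 1 are all bounded uniformly in $n$. The exponential martingale inequality therefore gives a constant $c$, independent of $n$, with

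$$R\Big[\sup_{t<1\wedge\sigma}|\log Z^n_t|>x\Big]\le ce^{-8x},\qquad x>0.$$

Take $x=\frac14\log n$. By the Borel–Cantelli lemma, only finitely many $Z^n$ leave their intervals before $1\wedge\sigma$. Each of them is right-continuous and starts at 1, so it needs a positive time to do so. $\square$

LEMMA 2.2. *Almost surely,*

$$\sum_nw_n(t)=1\quad\text{for }t\le\tau,\qquad\qquad\sum_nw_n(t)1_{\{J^n_t=i\}}=p_i\quad\text{for }t<\tau,\ 1\le i\le k.$$

PROOF. The uniform $L^2$ bound gives $\sum_n\sup_{t\le1}w_n(t)<\infty$ a.s. Thus $W=\sum_nw_n$ and $L_i=\lim_nL^n_i$ are uniform limits on $[0,1]$.

Fix $t<\tau$ and omit it from the notation. By (2.2) and the definition of $\tau$,

$$\sum_{l>n}w_l>a_n+w_n/p_*\qquad\text{for all }n\ge n_0. \tag{2.4}$$

Choose $i$ with $L_i$ maximal. Then $L_i>0$, so $J^n=i$ for some $n$. Suppose that there is a largest such $n$, and put $\ell=\min_jL_j^{n-1}$. By (2.3),

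$$L_i=L_i^n<\ell+a_n+w_n/p_*.$$

On the other hand,

$$L_i\ge\sum_jp_jL_j\ge\ell+\sum_{l\ge n}w_l .$$

This contradicts (2.4). Hence $J^n=i$ for infinitely many $n$. Passing to the limit in (2.3) along these $n$ gives $L_i\le\min_jL_j$. All the limiting loads are therefore equal, which means that

$$\sum_nw_n(t)1_{\{J^n_t=j\}}=p_jW_t,\qquad t<\tau,\quad 1\le j\le k. \tag{2.5}$$

Summing the equations for the $Z^n$, with convergence in $L^2$, we obtain

$$W_t=1+\sum_j\int_0^t\sum_nw_n(s-)1_{\{J^n_{s-}=j\}}\,dM^j_s .$$

By (2.5), the $j$th integrand equals $p_jW_{s-}$ on $]0,\tau]$. Now (2.1) gives $W=1$ on $[0,\tau]$. $\square$

PROOF OF PROPOSITION 1.1. It suffices to work on $[0,1]$. Indeed, $U$ can be split into a sequence of independent uniform variables, and independent solutions on successive intervals can be concatenated.

*Step 1: the joint law.* Put $\tau_0=0$ and, recursively,

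$$Y^{(j)}=Y_{\tau_j+\cdot}-Y_{\tau_j},\qquad\tau_{j+1}=\tau_j+\tau(Y^{(j)}).$$

The gaps are i.i.d. and positive, so $\tau_j\to\infty$. Write $U$ as a code for independent variables $N_0,N_1,\dots$ with law $(a_n)$. Define the step process

$$J_t=J^{N_j}_{t-\tau_j}(Y^{(j)}),\qquad\tau_j\le t<\tau_{j+1}.$$

Then

$$Z_1(J_-)=\prod_{j:\,\tau_j<1}Z^{N_j}_{(\tau_{j+1}\wedge1)-\tau_j}(Y^{(j)}).$$

The times $\tau_j$ depend only on $Y$. Given $Y$, the factors are therefore independent, and each has mean 1 by Lemma 2.2. Hence $\mathbb E_R[Z_1(J_-)\mid Y]=1$.

Let $Q=Z_1(J_-)\cdot R$ and $K=\gamma_J$. Under $Q$ the process $Y$ is still a Lévy process with exponent $\psi_p$ in its own filtration. As the density process starts at 1, $U$ is still uniform. By Lemma 2.2 at $t=0$, $K_0$ has law $p$.

In the filtration of $(U,Y)$, the $Q$-characteristics of $Y$ are those of $\gamma_iX$ whenever $J_-=i$. Consequently

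$$\widetilde X=K_-^{-1}\cdot Y$$

has the constant characteristics of $X$. By [3], II.4.19, it is a Lévy process in that filtration. Thus $(U,\widetilde X)$ has the law of $(U,X)$.

*Step 2: adaptedness.* By Lemma A.1 we may write $K_t=F(t,U,Y_{\cdot\wedge t})$ with $F$ Borel. Let $E$ be a Borel set of pairs $(u,y)$, of full measure, on which $t\mapsto F(t,u,y_{\cdot\wedge t})$ is a step function. On $E$, the path $x$ of $\widetilde X$ is an elementary integral and a Borel function of $(u,y)$.

Suppose that $(u,y),(u,y')\in E$ give paths $x,x'$ that agree on $[0,t]$. Denote their step functions by $K,K'$, and let

$$s=\sup\{r\le t:y=y'\text{ on }[0,r]\}.$$

Then $K=K'$ on $[0,s[$. Since $\Delta y_s=K_{s-}\Delta x_s$, the paths $y,y'$ agree at $s$ too, so $K_s=K'_s$. Both step functions are constant just after $s$, which forces $s=t$.

Thus $K_t$ is constant on the fibres of the Borel map $(u,y)\mapsto(u,x_{\cdot\wedge t})$. By Lusin's separation theorem it is a Borel function of $(U,\widetilde X_{\cdot\wedge t})$. So $K$ is adapted to the usual filtration of $(U,\widetilde X)$, and $Y=K_-\cdot\widetilde X$. Applying the same functional to $(U,X)$ finishes the proof. $\square$

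## 3. Removing the extra randomness

From now on $p$ is active. A *mask* on $[0,\delta]$ is a $\Gamma$-valued step process $K$, adapted to the filtration of $(U,X)$, such that $Y=K_-\cdot X$ is Lévy with exponent $\psi_p$ on $[0,\delta]$. We call $U$ its *key*. In the next two lemmas all paths are restricted to the interval of the mask.

The plan is to let each mask produce the key for the next one. That key must be independent of the observed path, yet almost readable from $X$. We first show that $Y$ can leave $X$ very uncertain.

LEMMA 3.1. *For all $\delta,\eta>0$ there is a mask on $[0,\delta]$ with the following property. If $X,X'$ are two copies of the driving path that are conditionally independent given $Y$, then $\mathbb P[X=X']<\eta$.*

PROOF. Choose $i,j$ such that $(\gamma_i-\gamma_j)X$ is not compound Poisson. Restrict the mask of Proposition 1.1 to $[0,r]$, and let $A_i^r$ be the event that $K\equiv\gamma_i$ there. As $r\downarrow0$, these events increase to $\{K_0=\gamma_i\}$. Backward martingale convergence and Blumenthal's law for $Y$ give

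$$\mathbb P[A_i^r\mid Y_s,\ s\le r]\longrightarrow p_i\quad\text{in }L^1,$$

and likewise for $j$.

Take two copies of $(U,X)$ that are conditionally independent given $Y$ on $[0,r]$. With probability tending to $p_ip_j$, the first uses $\gamma_i$ throughout and the second uses $\gamma_j$ throughout. On this event, $X=X'$ implies that $(\gamma_i-\gamma_j)X$ vanishes on $[0,r]$. That has probability zero, since only a compound Poisson process can remain at the origin for a positive time. So $\mathbb P[X=X']\le1-p_ip_j/2$ for small $r$.

Concatenate $\ell$ such masks of length $r=\delta/\ell$, with independent keys. The pieces of $(X,Y)$ are independent, so $\mathbb P[X=X']\le(1-p_ip_j/2)^\ell$ for large $\ell$. $\square$

Let $[v]_q$ denote the first $q$ binary digits of $v\in[0,1]$.

LEMMA 3.2. *For all $\delta,\varepsilon>0$ and $q\ge1$ there are a mask on $[0,\delta]$ and Borel functions $V=V(U,X)$ and $\kappa=\kappa(X)$ such that:*

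(a) *$V$ is uniform on $[0,1]$ and independent of $Y$;*

(b) *$\mathbb P[\,[V]_q\ne\kappa(X)\,]<\varepsilon$.*

PROOF. Split $U$ into three independent uniform variables. Use the first as the key of a mask from Lemma 3.1, with $2^{q/2}\sqrt\eta<\varepsilon$. There is a finite Borel partition of the path space such that $X$ and $X'$ lie in the same cell with probability less than $\eta$. If $\rho_c$ is the conditional probability of cell $c$ given $Y$, this says that $\mathbb E\sum_c\rho_c^2<\eta$.

Label the cells independently and uniformly by elements of $\{0,1\}^q$, and let $\kappa(x)$ be the label of the cell containing $x$. The average over labelings of

$$\sum_{v\in\{0,1\}^q}\big(\mathbb P[\kappa(X)=v\mid Y]-2^{-q}\big)^2$$

is $(1-2^{-q})\sum_c\rho_c^2$. We can therefore fix a labeling for which this sum has expectation less than $\eta$. By the Cauchy–Schwarz inequality, the conditional law of $\kappa(X)$ given $Y$ has mean total variation distance less than $\varepsilon$ from the uniform law.

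Use the second uniform variable to realize a maximal coupling of these two laws, conditionally on $Y$. This gives a uniform element of $\{0,1\}^q$ that is independent of $Y$ and differs from $\kappa(X)$ with probability less than $\varepsilon$. Take it as $[V]_q$, and take the remaining digits of $V$ from the third uniform variable. $\square$

PROOF OF EXISTENCE IN THEOREM 1.2. Let $I_0=[1,\infty[$ and $I_n=[2^{-n},2^{1-n}]$ for $n\ge1$. Denote by $X^n$ the increment process of $X$ on $I_n$. On $I_0$ we use the mask of Proposition 1.1. On $I_n$, $n\ge1$, we use a mask from Lemma 3.2, with functions $V_n$ and $\kappa_n$. The keys are to satisfy

$$U_{n-1}=V_n(U_n,X^n),\qquad n\ge1. \tag{3.1}$$

This recursion has no first step, and its solutions need not be functions of $X$. We choose the masks so that they are.

Suppose that the masks on $I_0,\dots,I_n$ have been chosen. Let $U_n$ be uniform and independent of $X^0,\dots,X^n$, and define $U_{n-1},\dots,U_0$ by (3.1). By martingale convergence there is a $q_n$ such that

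$$\mathbb E\Big|U_j-\mathbb E\big[U_j\,\big|\,[U_n]_{q_n},X^0,\dots,X^n\big]\Big|\le2^{-n},\qquad0\le j\le n. \tag{3.2}$$

Choose the mask on $I_{n+1}$ by Lemma 3.2, with $q=q_n$ and $\varepsilon=2^{-n}$.

Since $V_{n+1}$ is uniform, the laws of $(U_j,X^j)_{j\le n}$ just described are consistent. Kolmogorov's theorem gives a sequence $(U_n,X^n)_{n\ge0}$ with these marginals. The $X^n$ are the increment processes of a copy of $X$.

The conditional expectation in (3.2) is a function with values in $[0,1]$. Replace its argument $[U_n]_{q_n}$ by $\kappa_{n+1}(X^{n+1})$. By Lemma 3.2(b), $U_j$ is then within $2^{1-n}$ in $L^1$ of a function of $X$. This holds for all $n\ge j$, so $U_j$ is a.s. a function of $X$.

Moreover, $(X^0,\dots,X^j)$ is independent of $(U_j,X^{j+1},X^{j+2},\dots)$. It follows that $U_j$ is $\mathcal F^X_{2^{-j}}$-measurable. In particular, all the keys can be defined on the original probability space.

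On each $I_n$ run the chosen mask with key $U_n$, and let $H$ be the left-continuous version of the result. Then $H$ is $\mathbb F^X$-predictable and has the property in (iii).

Let $Y^n$ be the increment process of $Y=H\cdot X$ on $I_n$. It is Lévy with exponent $\psi_p$. The processes $Y^{n-1},\dots,Y^0$ are functions of $(U_{n-1},X^{n-1},\dots,X^0)$, and this family is independent of $Y^n$ by Lemma 3.2(a). Hence the $Y^n$ are independent. Since $Y_{2^{-n}}\to0$, the process $Y$ is Lévy with exponent $\psi_p$.

This proves existence in (i). In the setting of (ii), $Y_1$ is integrable with mean $\sum_\gamma p_\gamma\gamma m=0$, so $Y$ is a martingale in its own filtration. $\square$

## 4. What the integral reveals

Let $H$ now be any $\Gamma$-valued, $\mathbb F^X$-predictable process, and put $Y=H\cdot X$. In $\mathbb F^X$ the differential characteristics of $Y$ are $(b_H,C_H,\nu_H)$. Throughout this section "a.e." refers to $dt\otimes\mathbb P$.

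Call a subset $\Gamma'$ of $\Gamma$ *visible* if $\{H\in\Gamma'\}$ is a.e. equal to an $\mathbb F^Y$-predictable set. The visible sets form a finite algebra.

LEMMA 4.1. *Any two matrices in the same atom of this algebra overlap.*

PROOF. Let $\Gamma'$ be an atom with $k$ elements, and let $D$ be the corresponding $\mathbb F^Y$-predictable set. An absolutely continuous adapted process has a predictable density. As $\Gamma'$ is an atom, this gives the following principle.

$(*)$ If $c$ is a function on $\Gamma'$ such that $\int_0^\cdot1_D\,c(H_s)\,ds$ is $\mathbb F^Y$-adapted, then $c$ is constant.

We verify the three conditions in (1.1).

*Step 1.* The process $\int_0^\cdot1_D\,d[Y]^c=\int_0^\cdot1_DC_H\,ds$ is $\mathbb F^Y$-adapted. By $(*)$, $C_\gamma$ has a constant value $C$ on $\Gamma'$.

*Step 2.* Put $\lambda=\sum_{\gamma\in\Gamma'}\nu_\gamma$ and $f_\gamma=d\nu_\gamma/d\lambda-1/k$, so that $\sum_\gamma f_\gamma=0$. We claim that all the $f_\gamma$ belong to $L^2(\lambda)$.

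Suppose not, and let $A_n=\{|x|>1/n\}$. Then

$$s_n:=\max_{\gamma\in\Gamma'}\int_{A_n}f_\gamma^2\,d\lambda\longrightarrow\infty .$$

Pass to a subsequence along which the maximum is attained at a fixed $\gamma_0$, and put $e_n=f_{\gamma_0}1_{A_n}/s_n$. The numbers $\int e_nf_\gamma\,d\lambda$ lie in $[-1,1]$, so we may assume that they converge to limits $c(\gamma)$. We have $c(\gamma_0)=1$ and $\sum_\gamma c(\gamma)=0$. Hence $c$ is not constant.

Consider the $\mathcal F^Y_t$-measurable random variable

$$\sum_{s\le t}1_D(s)e_n(\Delta Y_s)-\frac1k\int e_n\,d\lambda\int_0^t1_D\,ds .$$

It differs from $\int_0^t1_D\big(\int e_nf_{H_s}\,d\lambda\big)\,ds$ by a compensated sum of jumps, whose variance is at most $t\int e_n^2\,d\lambda=t/s_n$. It therefore converges in $L^2$ to $\int_0^t1_D\,c(H_s)\,ds$. This contradicts $(*)$ and proves the claim.

Since $\big|\sqrt{d\nu_\gamma/d\lambda}-k^{-1/2}\big|\le\sqrt k\,|f_\gamma|$, the second condition in (1.1) follows.

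*Step 3.* Put $\beta_\gamma=b_\gamma-\int hf_\gamma\,d\lambda$, which is well defined by Step 2. Let $\Pi$ be the orthogonal projection onto $\ker C$. It annihilates the continuous martingale part of $1_D\cdot Y$. By the canonical decomposition of $Y$, the $\mathcal F^Y_t$-measurable variables

$$\Pi\Big((1_D\cdot Y)_t-\sum_{s\le t}1_D(s)\,\Delta Y_s1_{A_n}(\Delta Y_s)+\frac1k\int_{A_n}h\,d\lambda\int_0^t1_D\,ds\Big)$$

converge in probability to $\int_0^t1_D\,\Pi\beta_{H_s}\,ds$. By $(*)$, $\Pi\beta_\gamma$ is constant on $\Gamma'$. This is the third condition in (1.1). $\square$

PROOF OF NECESSITY IN THEOREM 1.2. Let $\pi_t(\gamma)$ be the $\mathbb F^Y$-predictable projection of $1_{\{H_t=\gamma\}}$. Almost everywhere, the support of $\pi_t$ contains $H_t$ and lies in a single atom of the visible algebra. By Lemma 4.1, $\pi_t$ is a.e. a blend.

For $u\in\mathbb R^d$, the process

$$e^{i\langle u,Y_t\rangle}-\int_0^te^{i\langle u,Y_{s-}\rangle}\psi_{H_s}(u)\,ds$$

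is an $\mathbb F^X$-martingale. Replacing $\psi_{H_s}$ by its projection $\psi_{\pi_s}$ gives an $\mathbb F^Y$-martingale. In case (i), uniqueness of the compensator and continuity in $u$ therefore give

$$\psi_{\pi_t}=\varphi\quad\text{a.e.} \tag{4.1}$$

In case (ii), the same argument applied to the martingale $Y-\int_0^\cdot H_sm\,ds$ gives

$$\sum_\gamma\pi_t(\gamma)\,\gamma m=0\quad\text{a.e.} \tag{4.2}$$

It remains to show that $\pi_t$ is active on a set of positive measure. Suppose that it is not.

Consider the finitely many processes $(\gamma-\gamma')X$ that are compound Poisson, and let $\zeta>0$ be the first time one of them jumps. Let $G_t$ be the first element of the support of $\pi_t$, for a fixed ordering of $\Gamma$. Then $G$ is $\mathbb F^Y$-predictable, and

$$X-G^{-1}\cdot Y=\sum_{\gamma,\gamma'}1_{\{G=\gamma,\,H=\gamma'\}}\cdot\big(\gamma^{-1}(\gamma-\gamma')X\big).$$

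By our supposition, the integrand of each term vanishes a.e. unless $(\gamma-\gamma')X$ is compound Poisson. So $X$ agrees on $[0,\zeta[$ with the $\mathbb F^Y$-adapted process $G^{-1}\cdot Y$.

For fixed $t>0$, the variable $H_t$ is a.s. a Borel function of $(X_s)_{s<t}$. On $\{\zeta>t\}$ it therefore coincides with an $\mathcal F^Y_{t-}$-measurable variable. Consequently

$$\mathbb E\max_\gamma\pi_t(\gamma)\ge\mathbb P[\zeta>t]\longrightarrow1\qquad\text{as }t\downarrow0 .$$

Hence there are probability vectors satisfying (4.1), respectively (4.2), that converge to a point mass at some $\gamma\in\Gamma$. In case (i) this gives $\varphi=\psi_\gamma$, which was excluded. In case (ii) it gives $\gamma m=0$, which is impossible because $\gamma$ is invertible and $m\ne0$. $\square$

## Appendix: Choosing a nonanticipating version

Step 2 of the proof of Proposition 1.1 needs a version of $K$ that does not look even infinitesimally into the future. The following standard fact provides one.

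LEMMA A.1. *Let $Y$ be a Lévy process and $U$ an independent real random variable. Let $\xi$ be a bounded càdlàg process adapted to the usual filtration generated by $U$ and $Y$. There is a Borel function $F$ such that, almost surely, $\xi_t=F(t,U,Y_{\cdot\wedge t})$ for all $t$.*

PROOF. Consider the bounded measurable processes whose optional projections have the stated form. They form a vector space that is closed under bounded monotone limits.

This space contains every process $f(t)g(U)\prod_{j=1}^rg_j(Y_{t_j})$ with bounded continuous $f,g,g_j$. Indeed, let $Y'$ be a copy of $Y$ and put

$$\Phi(t,y)=\mathbb E\prod_{j=1}^rg_j\big(y_{t_j\wedge t}+Y'_{(t_j-t)^+}\big).$$

Then $\Phi(t,Y_{\cdot\wedge t})$ is a right-continuous version of the martingale closed by $\prod_jg_j(Y_{t_j})$. The optional projection in question is thus $f(t)g(U)\Phi(t,Y_{\cdot\wedge t})$.

By the monotone class theorem, the space contains all bounded Borel functions of $(t,U,Y)$. The process $\xi$ is indistinguishable from such a function, and it is its own optional projection. $\square$
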